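\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\hp}{h_{\parallel}}
\newcommand{\ho}{h_{\perp}}

\begin{document}

\title{Resolving a Rotating Naked Singularity in Ricci-Based Gravity:\\ Geodesically Complete Wormhole as a Black Hole Mimicker}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kerr-like naked singularity of the minimal Einstein-scalar theory is known to survive the mapping to Eddington-inspired Born-Infeld gravity. We carry out the mapping for a general Ricci-Based Gravity theory and obtain, under a monotonicity assumption, a necessary and sufficient condition on the Lagrangian for the resulting spacetime to be causally geodesically complete. Quadratic Palatini $f(\Rc)$ gravity satisfies the condition, and so does a Born-Infeld theory built from the Einstein tensor. In both theories we obtain exact rotating wormholes with one asymptotically flat end, for every spin $a<M$ and every nonzero scalar charge $\Sigma$. All their geodesics are complete, every polynomial curvature invariant of any derivative order is bounded, there are no horizons or closed causal curves, and the matter obeys the weak energy condition. Although the null geodesic equations do not separate, we enclose the edge of the shadow of the $f(\Rc)$ solution between two explicit curves, at any inclination and without approximation. These curves approach the Kerr contour as $\Sigma\to0$. We also prove that every distant observer sees a dark central disc if and only if $\Sigma^2\le M^2-a^2$, which replaces the bound on the charge inferred earlier from an equatorial approximation.
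\end{abstract}

\section{Introduction}

Astrophysical compact objects spin, so a credible alternative to the Kerr black hole has to carry angular momentum. Ideally it should also solve the field equations of a definite theory, be free of singularities, and look like a black hole from far away. These demands are hard to meet together. In General Relativity (GR) with a free massless scalar, called the minimal Einstein-scalar (MES) theory, a scalar charge turns the Schwarzschild horizon into the naked singularity of the Fisher-Janis-Newman-Winicour (FJNW) solution~\cite{FJNW}. The Kerr horizon suffers the same fate in the rotating solution of Bogush and Gal'tsov~\cite{BG}.

Ricci-Based Gravity (RBG) theories offer a setting in which one can ask exactly whether high-curvature corrections cure such singularities. They are Palatini theories built from the metric and the symmetrized Ricci tensor, and their solutions are related algebraically to those of GR~\cite{map1,map2}. Shao, Chen and Chen~\cite{SCC} used this relation to bring the Bogush-Gal'tsov solution into Eddington-inspired Born-Infeld (EiBI) gravity~\cite{BF}, with the aim of removing its singularity. The spacetime they found still has divergent curvature and incomplete geodesics. A simple disformal transformation of the same seed in higher-order scalar-tensor theory also leaves a naked singularity~\cite{BenAchour}.

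More is known without rotation. Mapping the FJNW solution to quadratic Palatini theories gives wormholes with bounded curvature scalars, which were reported to be geodesically incomplete~\cite{Afonso19,Mag}. Other changes of frame that regularize static scalar solutions appear in~\cite{Dom,GB}. Moving a singularity to infinite affine distance is a familiar mechanism for static solutions of Palatini $f(\Rc)$ gravity~\cite{OR}. It has also been applied to the Kerr metric in conformal gravity~\cite{BMR}, where the conformal factor is chosen freely.

In this work we determine which RBGs resolve the rotating singularity. The answer is an integral condition on two derivatives of the Lagrangian, and it does not depend on the mass, the subextremal spin or the charge. EiBI gravity fails the condition, which explains the outcome of~\cite{SCC}. We exhibit two simple theories that pass it, one of them of Born-Infeld type. To our knowledge, the resulting spacetimes are the first exact rotating RBG solutions with scalar matter that are geodesically complete and have bounded curvature. The main difficulty, absent in spherical symmetry, is that the seed diverges at different rates on and off the rotation axis, so all estimates must be uniform near the poles.

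We then turn to the shadow. In~\cite{SCC} it was computed by separating the geodesic equations near the equatorial plane, and its contour was found to open up above a small charge that tends to zero with the spin. A later study of the seed, in part numerical, found Kerr-like shadows at small charge and drastically different ones at large charge~\cite{Bogush22}. We derive analytic inner and outer bounds on the exact shadow by controlling the drift of the Carter function along a ray. We also prove that the dark centre of the image is lost precisely when $|\Sigma|$ exceeds $\sqrt{M^2-a^2}$.

Section~\ref{sec:frame} sets up the mapping and the models, and section~\ref{sec:sol} presents the solutions. Their geodesics, curvature and shadow are treated in section~\ref{sec:prop}, and section~\ref{sec:con} discusses open questions. Two longer proofs are given in the appendices. We use units in which $8\pi G$ and the speed of light equal one, and the signature $(-,+,+,+)$. The letters $c$ and $C$ denote positive constants.

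\section{Theoretical framework}
\label{sec:frame}

\subsection{Ricci-Based Gravity with a scalar}

Let $\Rc_{\mu\nu}$ be the symmetrized Ricci tensor of an independent connection $\Gamma$. Let $F$ be a smooth function of the traces of the powers of a matrix, equal to the trace at first order. We also regard $F$ as a symmetric function of the four eigenvalues. The action is
\begin{equation}
\label{action}
\mathcal S=\frac12\int\dd^4x\,\sqrt{-g}\,\Big[F\big(g^{\mu\alpha}\Rc_{\alpha\nu}\big)-F\big(g^{\mu\alpha}\del_\alpha\phi\,\del_\nu\phi\big)\Big].
\end{equation}
Using the same function in both sectors is what makes the Einstein frame theory the MES theory~\cite{map2,Mag}. As in~\cite{SCC}, the physical metric is $g_{\mu\nu}$, and geodesics and curvature refer to its Levi-Civita connection.

For a symmetric tensor $S_{\mu\nu}$, put $H^{\mu\nu}(S)=\del F(g^{-1}S)/\del S_{\mu\nu}$. Torsion can be removed by a projective transformation~\cite{torsion}, and the connection and scalar equations are then
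\begin{equation}
\label{eom}
\nabla^{(\Gamma)}_\lambda\big[\sqrt{-g}\,H^{\mu\nu}(\Rc)\big]=0,\qquad
\del_\mu\big[\sqrt{-g}\,H^{\mu\nu}(\del\phi\,\del\phi)\,\del_\nu\phi\big]=0 .
\end{equation}
The metric equation states that $\del[\sqrt{-g}\,F(g^{-1}S)]/\del g^{\mu\nu}$ takes the same value at $S_{\mu\nu}=\Rc_{\mu\nu}$ and at $S_{\mu\nu}=\del_\mu\phi\,\del_\nu\phi$.

Suppose that $X=g^{\mu\nu}\del_\mu\phi\,\del_\nu\phi>0$, and let $n_\mu=\del_\mu\phi/\sqrt X$. The second matrix in \eqref{action} has eigenvalues $(X,0,0,0)$, so
\begin{equation}
\label{H}
H^{\mu\nu}(\del\phi\,\del\phi)=\hp\,n^\mu n^\nu+\ho\,(g^{\mu\nu}-n^\mu n^\nu).
\end{equation}
Here $\hp(X)$ and $\ho(X)$ are the derivatives of $F$ at $(X,0,0,0)$ with respect to the first and the second eigenvalue. Both equal one at $X=0$.

\subsection{Mapping from GR}

Define
\begin{equation}
\label{AB}
A=\frac1{\sqrt{\hp\ho}},\qquad B=\sqrt{\frac{\hp}{\ho^3}},\qquad Z=XB .
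\end{equation}
We call the theory \emph{admissible} if $\hp$ and $\ho$ are smooth and positive on an interval $[0,X_*)$, with $X_*\le\infty$, and $X\mapsto Z$ is a diffeomorphism from this interval onto $[0,\infty)$. This ensures that the mapping is defined however large the kinetic term of the seed becomes. We can then view $A$ and $B$ as functions of $Z$.

Let $(q_{\mu\nu},\phi)$ solve the MES equations $R_{\mu\nu}(q)=\del_\mu\phi\,\del_\nu\phi$ and $\Box_q\phi=0$, with $Z=q^{\mu\nu}\del_\mu\phi\,\del_\nu\phi>0$. Take $\Gamma$ to be the Levi-Civita connection of $q$, and set
\begin{equation}
\label{map}
g_{\mu\nu}=A\,q_{\mu\nu}+\frac{B-A}{Z}\,\del_\mu\phi\,\del_\nu\phi .
\end{equation}
This is the mapping of~\cite{map2,Mag}, and it is quickly verified. Equation \eqref{map} multiplies $q$ by $B$ along the gradient of $\phi$ and by $A$ in the orthogonal directions. Hence $X=Z/B$ and $\sqrt{-g}=\sqrt{A^3B}\,\sqrt{-q}$, and \eqref{H} and \eqref{AB} give $\sqrt{-g}\,H^{\mu\nu}=\sqrt{-q}\,q^{\mu\nu}$. Since $\Rc_{\mu\nu}=\del_\mu\phi\,\del_\nu\phi$, the metric equation holds identically, and both equations \eqref{eom} are satisfied.

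Writing $F(X)$ for $F(X,0,0,0)=\int_0^X\hp$, the stress-energy tensor is
\begin{equation}
T_{\mu\nu}=\hp\,\del_\mu\phi\,\del_\nu\phi-\tfrac12F(X)\,g_{\mu\nu}.
\end{equation}
The energy density is $F/2>0$, and the principal pressures are $X\hp-F/2$ and $-F/2$ (twice). The weak energy condition therefore holds in every admissible theory. If $F(X)$ is concave, then $X\hp\le F$ and the dominant energy condition holds as well.

\subsection{Quadratic and Born-Infeld models}
\label{sec:models}

In many theories $X_*$ is finite and
\begin{equation}
\label{power}
\hp=(X_*-X)^{m_\parallel}\,\bar h_\parallel(X),\qquad \ho=(X_*-X)^{m_\perp}\,\bar h_\perp(X),
\end{equation}
where the barred functions are smooth and positive on $[0,X_*]$. Admissibility then requires $m_\parallel<3m_\perp$. With $\mathbf R=(g^{\mu\alpha}\Rc_{\alpha\nu})$, $\Rc=\operatorname{tr}\mathbf R$, a length $\ell$ and a constant $\gamma>0$, we consider four examples:
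\begin{align}
F_{\rm EiBI}&=\frac2{\ell^2}\Big[1-\sqrt{\det(\mathbf 1-\ell^2\mathbf R)}\Big],&
F_{\rm quad}&=\Rc-\frac{\ell^2}2\Rc^2+\frac{\gamma\ell^2}2\operatorname{tr}\mathbf R^2,\\
F_{\rm BIE}&=\frac1{\ell^2}\Big[1-\sqrt{\det(\mathbf 1+2\ell^2\mathbf R-\ell^2\Rc\,\mathbf 1)}\Big],&
F_{f(\Rc)}&=\Rc-\frac{\ell^2}2\Rc^2 .
\end{align}
The first is the theory of~\cite{SCC} with coupling $\epsilon=-\ell^2$. The opposite sign is not admissible, since it restricts $Z$ to lie below $1/\epsilon$. The model labelled BIE is Born-Infeld gravity with the Einstein tensor in the determinant, and it belongs to the family with a trace term introduced in~\cite{CBC}. Differentiating with respect to the eigenvalues and writing $\chi=\ell^2X\in[0,1)$, we find
\begin{equation}
\label{table}
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|c|c}
 &\hp&\ho&(m_\parallel,m_\perp)\\ \hline
\text{EiBI}&(1-\chi)^{-1/2}&(1-\chi)^{1/2}&(-\frac12,\frac12)\\
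\text{quad}&1-\chi+\gamma\chi&1-\chi&(0,1)\\
\text{BIE}&(1+2\chi)\sqrt{\frac{1-\chi}{1+\chi}}&\sqrt{\frac{1-\chi}{1+\chi}}&(\frac12,\frac12)\\
f(\Rc)&1-\chi&1-\chi&(1,1)
\end{array}
\end{equation}
In each row $B$ increases from one to infinity, so all four theories are admissible.

\section{Exact rotating solutions}
\label{sec:sol}

Unless stated otherwise we take $0\le a<M$ and $\Sigma\neq0$, and we write
\begin{equation}
k=\sqrt{M^2-a^2},\qquad s=\frac{\Sigma^2}{k^2},\qquad x=r-M,\qquad r_+=M+k .
\end{equation}
The Bogush-Gal'tsov solution~\cite{BG} of the MES equations, in the normalization of~\cite{SCC}, is
\begin{align}
\dd s_q^2&=-\frac{\rho^2\Delta}{\Pi}\dd t^2+\frac{\Pi\sin^2\theta}{\rho^2}(\dd\varphi-\omega\,\dd t)^2+\rho^2\zeta\Big(\frac{\dd r^2}{\Delta}+\dd\theta^2\Big),\label{seed}\\
\phi&=\frac{\Sigma}{\sqrt2\,k}\ln\frac{x+k}{x-k},\qquad \zeta=\Big(1+\frac{k^2\sin^2\theta}{\Delta}\Big)^{-s},
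\end{align}
where $\Delta=x^2-k^2$, $\rho^2=r^2+a^2\cos^2\theta$, $\Pi=(r^2+a^2)^2-a^2\Delta\sin^2\theta$ and $\omega=2Mar/\Pi$. It is defined on $\mathcal M=\mathbb R\times(r_+,\infty)\times S^2$. Its Ricci scalar equals the kinetic term
\begin{equation}
\label{Z}
Z=\frac{2\Sigma^2}{\rho^2\Delta\,\zeta},
\end{equation}
which diverges at $r_+$ like $\Delta^{-1}$ on the axis and like $\Delta^{-1-s}$ elsewhere.

Because $\phi$ depends only on $r$, the mapping \eqref{map} gives the following exact solution of any admissible theory:
\begin{equation}
\label{sol}
\dd s^2=A(Z)\Big[-\frac{\rho^2\Delta}{\Pi}\dd t^2+\frac{\Pi\sin^2\theta}{\rho^2}(\dd\varphi-\omega\,\dd t)^2+\rho^2\zeta\,\dd\theta^2\Big]+B(Z)\,\frac{\rho^2\zeta}{\Delta}\dd r^2 .
\end{equation}
For EiBI gravity $A=1$ and $B=1+\ell^2Z$, and we recover the metric of~\cite{SCC}. For the $f(\Rc)$ model $A=B=1+\ell^2Z$, so that
\begin{equation}
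\label{fR}
\dd s^2_{f(\Rc)}=\Big(1+\frac{2\ell^2\Sigma^2}{\rho^2\Delta\,\zeta}\Big)\,\dd s_q^2 .
\end{equation}
Its source obeys the dominant energy condition and has energy density below $1/(4\ell^2)$. For the BIE model,
\begin{equation}
\label{BIE}
A=\sqrt{\frac{1+\chi}{(1-\chi)(1+2\chi)}},\qquad B=(1+2\chi)A,
\end{equation}
where $\chi$ is the unique root of $\chi B=\ell^2Z$ in $[0,1)$.

Some properties hold for all the metrics \eqref{sol}. They are smooth on the axis, because $\zeta-1$ is $\sin^2\theta$ times a smooth function. At large $r$ we have $\zeta=1+O(r^{-2})$ and $A,B=1+O(r^{-4})$, so they are asymptotically flat with mass $M$ and angular momentum $Ma$. Since $g^{tt}<0$ everywhere, $t$ is a time function and there are no closed causal curves. Finally, $\del_t+\omega\del_\varphi$ is timelike and remains so when a small radial component of either sign is added. Every point can thus exchange signals with the flat region, and there is no horizon in $\mathcal M$.

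\section{Properties of the solutions}
\label{sec:prop}

\subsection{Geodesic completeness}

We first ask whether $r=r_+$ can be reached.

\medskip\noindent\textbf{Result 1.} \emph{Consider an admissible theory in which $AB/Z$ is monotonic at large $Z$. All timelike and null geodesics of \eqref{sol} are complete if and only if}
\begin{equation}
\label{crit}
\int^\infty\frac{\sqrt{AB}}{Z^2}\,\dd Z=\int^\infty\frac{\dd Z}{Z^2\,\ho}=\infty .
\end{equation}
\emph{In any admissible theory with $Z/A$ and $Z/B$ bounded, all geodesics are complete, including the spacelike ones.}
\medskip

To see that \eqref{crit} is necessary, consider a light ray of energy $E$ on the axis. There $\zeta=1$, and $Z$ equals
\begin{equation}
Z_0(r)=\frac{2\Sigma^2}{(r^2+a^2)\Delta}.
\end{equation}
The affine parameter $\tau$ obeys $E\,\dd\tau=\sqrt{AB}\,|\dd r|$. As $Z_0$ has a simple pole at $r_+$, $|\dd r|$ is comparable to $\dd Z_0/Z_0^2$. If the integral in \eqref{crit} converges, the ray therefore reaches $r_+$, where $\phi$ diverges, at finite $\tau$. This step does not use monotonicity.

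For the converse, take any geodesic, with energy $E$, angular momentum $L$ and squared tangent $\kappa\in\{-1,0,1\}$. Its normalization reads
\begin{equation}
\label{norm}
\frac{B\rho^2\zeta}{\Delta}\Big(\frac{\dd r}{\dd\tau}\Big)^2+A\rho^2\zeta\Big(\frac{\dd\theta}{\dd\tau}\Big)^2+\frac{\rho^2L^2}{A\Pi\sin^2\theta}=\kappa+\frac{\Pi\,(E-\omega L)^2}{A\rho^2\Delta}.
\end{equation}
The functions $\omega$ and $\Pi/\rho^4$ are bounded. Dropping the two angular terms and using \eqref{Z}, we get
\begin{equation}
\label{rdot}
\Big(\frac{\dd r}{\dd\tau}\Big)^2\le\frac{C}{AB\,\zeta}+\kappa\,\frac{\Delta^2}{2\Sigma^2}\frac ZB .
\end{equation}
The dependence on $\theta$ can be eliminated, since $\zeta\le1$ and $\rho^2\le r^2+a^2$ imply
\begin{equation}
\label{ZZ}
Z\ge Z\zeta\ge Z_0(r).
\end{equation}
If \eqref{crit} holds, $AB/Z$ is unbounded and hence nondecreasing at large $Z$. Near $r_+$ we then have
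\begin{equation}
AB\,\zeta=\frac{AB}{Z}\,Z\zeta\ge A(Z_0)B(Z_0).
\end{equation}
For $\kappa\le0$ it follows that $\dd\tau\ge c\sqrt{A(Z_0)B(Z_0)}\,|\dd r|$. Up to a constant factor, no causal geodesic approaches $r_+$ faster than the axial ray, and so none arrives at finite $\tau$. If instead $Z/A$ and $Z/B$ are bounded, \eqref{ZZ} gives $AB\zeta\ge cZ_0^2$. Then \eqref{rdot} yields $|\dd r/\dd\tau|\le C\Delta$ near $r_+$ for every $\kappa$, with the same conclusion.

At large $r$ the right-hand side of \eqref{rdot} is bounded. During a finite interval of $\tau$, the radius thus stays in a compact subinterval of $(r_+,\infty)$. There \eqref{norm} and $\dd t/\dd\tau=\Pi(E-\omega L)/(A\rho^2\Delta)$ bound the whole velocity, and hence also $t$. The geodesic remains in a compact subset of the tangent bundle and can be continued. This proves Result~1.\footnote{The first arXiv version of~\cite{Afonso19} infers the incompleteness of the static $f(\Rc)$ wormhole from the conformal invariance of light rays. Their paths are invariant, but $\dd\tau$ is multiplied by the conformal factor. This rescaling is what makes \eqref{fR} null complete.}

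The extremal case is different. For $a=M$ the seed has $\zeta=\exp(-\Sigma^2\sin^2\theta/\Delta)$ and $\phi=\sqrt2\,\Sigma/x$~\cite{BG}, and \eqref{Z}, \eqref{rdot} and \eqref{ZZ} still hold. All four models have $AB\ge cZ$ and bounded $Z/B$, so $|\dd r/\dd\tau|\le C(r-M)$ near $r=M$. Their extremal solutions are therefore geodesically complete, including the EiBI solution of~\cite{SCC} with $\epsilon<0$. We make no claim that the curvature is bounded in this case.

\subsection{Curvature}

Completeness would still allow the curvature to grow without limit towards $r_+$. The next statement excludes this.

\medskip\noindent\textbf{Result 2.} \emph{Suppose that $Z/A$, $Z/B$, $(Z\,\dd/\dd Z)^j\ln A$ and $(Z\,\dd/\dd Z)^j\ln B$, for every $j\ge1$, are bounded as $Z\to\infty$. Then every scalar polynomial in the Riemann tensor of \eqref{sol}, the gradient of $\phi$, and their covariant derivatives is bounded on $\mathcal M$.}
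\medskip

The proof is in appendix~\ref{app:curv}. For the theories of section~\ref{sec:models}, the two results combine into a dichotomy.

\medskip\noindent\textbf{Result 3.} \emph{Consider an admissible theory of the form \eqref{power}. If $m_\parallel\ge m_\perp$, the spacetime \eqref{sol} is geodesically complete and all the invariants of Result~2 are bounded. If $m_\parallel<m_\perp$, it is null geodesically incomplete.}
\medskip

Indeed, near $X_*$ the function $Z$ is $(X_*-X)^{-(3m_\perp-m_\parallel)/2}$ times a smooth positive function. Thus $Z\,\dd/\dd Z$ is a smooth multiple of $(X_*-X)\,\dd/\dd X$, and the logarithmic derivatives in Result~2 are bounded. Moreover $Z/B=X$ and $Z/A=X\hp/\ho$, which are both bounded when $m_\parallel\ge m_\perp$. When $m_\parallel<m_\perp$, the function $1/\ho$ grows like $Z$ to the power $2m_\perp/(3m_\perp-m_\parallel)<1$, and the integral in \eqref{crit} converges.

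By \eqref{table}, the EiBI model and the quadratic model with $\gamma>0$ remain singular. \emph{The $f(\Rc)$ solution \eqref{fR} and the Born-Infeld solution \eqref{BIE} are geodesically complete and have bounded curvature for all $0\le a<M$, $\Sigma\neq0$ and $\ell>0$.}

As an illustration, the Ricci scalar of \eqref{fR} is $R(g)=A^{-1}(Z-6A^{-1/2}\Box_qA^{1/2})$. Letting $r\to r_+$ at fixed $\theta$ gives
\begin{equation}
\label{Rlim}
R(g)\to-\frac{3+5s+3s^2}{s\,\ell^2}\quad\text{off the axis},\qquad R(g)\to-\frac{3+5s}{s\,\ell^2}\quad\text{on the axis}.
\end{equation}

The regular solutions are wormholes. A sphere of constant $t$ and $r$ has area $2\pi\int A\sqrt{\zeta\Pi}\,\sin\theta\,\dd\theta$, and $A\sqrt\zeta\ge cZ_0$ by \eqref{ZZ}. The area thus diverges both as $r\to\infty$ and as $r\to r_+$, and it has a minimum in between. The former singularity has become a second end of space, which is not asymptotically flat.

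\subsection{Shadow}
\label{sec:shadow}

We now specialize to $A=B$, which includes \eqref{fR}. Light rays then follow the same paths as in the seed. The shadow is thus independent of $\ell$ at every inclination, and everything below also applies to \eqref{seed}.

Put $x=k\cosh u$, so that $\dd u=\dd r/\sqrt\Delta$. For a ray with $E=1$ and $L=\xi$, define
\begin{equation}
P=r^2+a^2-a\xi,\qquad U=\frac{P}{\sqrt\Delta},\qquad W=\frac{\xi}{\sin\theta}-a\sin\theta,\qquad V=U^2-W^2 .
\end{equation}
After a reparametrization, the motion in $(u,\theta)$ is generated by
\begin{equation}
\label{Ham}
\mathcal H=\frac12\Big[\frac{p_u^2+p_\theta^2}{\zeta}-V\Big]=0 .
\end{equation}
Rays with $\xi\ne0$ avoid the axis, and for $\xi=0$ we let $\theta$ run over the real line.

On the equatorial plane, $\zeta$ does not affect the zeros of $p_u^2=\zeta V$ or their multiplicity. Both Kerr light rings therefore exist for every $\Sigma$, in line with~\cite{Bogush22,Karimov}. This remains true for $A\neq B$, which only multiplies $p_u^2$ by a positive factor. The loss of the prograde ring, from which the bound on $\Sigma$ in~\cite{SCC} was drawn, does not occur in the exact equations.

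A distant observer at inclination $\theta_0$ labels rays by the celestial coordinates $(\alpha,\beta)$, with $\xi=-\alpha\sin\theta_0$ and $p_\theta^2=\beta^2$ at infinity~\cite{Bardeen}. We trace each ray backwards, which in \eqref{Ham} amounts to sending it in from infinity. A point of the sky is \emph{bright} if its ray returns to $r=\infty$ and \emph{dark} otherwise. The shadow is the set of dark points.

Our tool is the function
\begin{equation}
K=\frac{p_\theta^2}{\zeta}+W^2=U^2-\frac{p_u^2}{\zeta},
\end{equation}
which is Carter's constant~\cite{Carter} when $\Sigma=0$. At the observer, $\sqrt K$ equals
\begin{equation}
D=\sqrt{(\alpha+a\sin\theta_0)^2+\beta^2}.
\end{equation}
We call the point $D=0$ the \emph{centre} of the image. With a dot denoting the flow of \eqref{Ham}, Hamilton's equations give
\begin{equation}
\label{Kdot}
\dot K=\dot u\,\frac{p_\theta}{\zeta}\big(p_u\,\del_\theta\ln\zeta-p_\theta\,\del_u\ln\zeta\big).
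\end{equation}
The factor $\dot u$ is the essential point. It means that $K$ changes only when the radius does, so no error accumulates while a ray lingers in the photon region. Differentiating $\zeta$, we find
\begin{equation}
\label{dzeta}
\del_u\ln\zeta=\frac{2s\coth u\,\sin^2\theta}{\sinh^2u+\sin^2\theta}\ge0,\qquad
\del_\theta\ln\zeta=-\frac{2s\sin\theta\cos\theta}{\sinh^2u+\sin^2\theta},
\end{equation}
and hence
\begin{equation}
(\del_u\ln\zeta)^2+(\del_\theta\ln\zeta)^2=\frac{4s^2\sin^2\theta}{\sinh^2u\,(\sinh^2u+\sin^2\theta)}\le\frac{4\Sigma^4}{x^2\Delta}.
\end{equation}
We apply the Cauchy-Schwarz inequality to \eqref{Kdot} and use $p_\theta^2\le\zeta K$ and $p_u^2+p_\theta^2\le\zeta U^2$. The result no longer involves $\theta$:
\begin{equation}
\label{dK}
\big|\dd\sqrt K\big|\le\frac{\Sigma^2|U|}{x\Delta}\,|\dd r| .
\end{equation}

Suppose that $P(r_+)>0$, so that $U>0$ everywhere. Until the first radial turning point, \eqref{dK} integrates to
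\begin{equation}
\label{drift}
\big|\sqrt K-D\big|\le\Sigma^2\int_r^\infty\frac{U\,\dd r}{x\Delta}=s\,\big[U(r)-J(r)\big],
\end{equation}
where
\begin{equation}
J(r)=\sqrt\Delta+2M+\frac{M^2+a^2-a\xi}{k}\,\arcsin\frac kx .
\end{equation}
The integral is checked by noting that $(U-J)'=-k^2U/(x\Delta)$ and that $U-J$ vanishes at infinity.

The derivative $U'$ has the sign of $2r\Delta/x-P$. This expression increases from $-P(r_+)$ to infinity, because its derivative is $2\Delta/x+2rk^2/x^2>0$. Thus $U$ has a single minimum, at a radius $r_c(\xi)$. We define
\begin{equation}
\label{b}
b_0=U(r_c),\qquad b_-=\inf_{r>r_+}\big[(1-s)U+sJ\big],\qquad b_+=(1+s)\,b_0-sJ(r_c),
\end{equation}
all of which are functions of $\xi$. The Kerr contour is the curve $D=b_0$.

\medskip\noindent\textbf{Result 4.} \emph{For any inclination and any $\Sigma$, a point with $P(r_+)>0$ is dark if $D<b_-$ and bright if $D>b_+$. Points with $P(r_+)\le0$ are bright, as they are for Kerr. If $s\le1$, then}
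\begin{equation}
\label{close}
|b_\pm-b_0|\le\frac{\Sigma^2}{M^2-a^2}\,(b_0+3M).
\end{equation}

If $D<b_-$, then \eqref{drift} gives $U-\sqrt K\ge b_--D>0$ along the incoming ray. Hence $p_u$ never vanishes, and $r$ decreases to $r_+$.

If $D>b_+$, then while the ray is incoming and $r\ge r_c$ we have $U\ge\sqrt K\ge b_0+(D-b_+)$. It therefore stays outside some radius $r_1>r_c$. By \eqref{dzeta}, throughout $r\ge r_1$,
\begin{equation}
\label{convex}
\dot p_u=\tfrac12V\,\del_u\ln\zeta+U\del_uU\ge U\del_uU\ge c>0 .
\end{equation}
The ray turns once and goes back to infinity.

If $P(r_+)\le0$, then $\xi>a$ and $W\ge\xi-a$. Since $V\ge0$, continuity gives $U\ge\xi-a$ along the ray. In this case $U$ increases on all of $(r_+,\infty)$ from a nonpositive limit. The ray again stays outside some $r_1>r_+$, and \eqref{convex} applies.

Lastly, $P(r_+)>0$ means $M^2+a^2-a\xi>-k(k+2M)$. It follows that $J>2M-\frac\pi2(k+2M)>-3M$. Inserting this in \eqref{b}, and using $b_-\le b_0\le b_+$, gives \eqref{close} and completes the proof.

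The bounds \eqref{b} can be much tighter than the uniform estimate \eqref{close}. For $a=0$ they are circles, with
\begin{equation}
b_+=3\sqrt3\,M+\Big(2\sqrt3-2-\frac\pi6\Big)\frac{\Sigma^2}{M},
\end{equation}
and the infimum defining $b_-$ lies at $r=2M+\sqrt{M^2-\Sigma^2}$. For a charge as large as $|\Sigma|=M/2$, these formulas place the edge of the shadow between $4.94M$ and $5.44M$. This is within five per cent of the Schwarzschild value for every observer.

It remains to find how large the charge can be before the dark disc is lost.

\medskip\noindent\textbf{Result 5.} \emph{If $\Sigma^2\le M^2-a^2$, then at every inclination the shadow is bounded and contains a disc around the centre. Its edge encloses this disc and cannot be an open arc. If $\Sigma^2>M^2-a^2$, then for an equatorial observer the only dark points in some neighbourhood of the centre are those on the line $\beta=0$.}
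\medskip

At the centre $\xi=a\sin^2\theta_0$, so $M^2+a^2-a\xi$ is positive nearby. There $P(r_+)>0$ and $J>2M$, and for $s\le1$ we get $b_-\ge2sM>0$. A disc around the centre is therefore dark. To see that the shadow is bounded, note that $b_0$ is at most the value of $U$ at any radius. Choosing $r=3M+\sqrt{a|\xi|}$ and using $|\xi|\le D+a$ gives $b_0=O(\sqrt D)$ at large $D$. By \eqref{close}, all sufficiently distant points are bright. The statement for $s>1$ is proved in appendix~\ref{app:bright}. The critical charge is thus
\begin{equation}
\Sigma_{\rm cr}=\sqrt{M^2-a^2}.
\end{equation}
It tends to $M$ at small spin, where the bound of~\cite{SCC} tends to zero.

\section{Conclusions and outlook}
\label{sec:con}

Whether an RBG removes the rotating scalar naked singularity is decided by the integral \eqref{crit}. For the theories \eqref{power}, the question is simply whether $\hp/\ho$ stays bounded as the kinetic term saturates. EiBI gravity fails for $a<M$ because it stretches only the radial direction, while the lapse still vanishes at $r_+$. Quadratic $f(\Rc)$ gravity and Born-Infeld gravity with the Einstein tensor stretch all directions at the same rate. They turn the singularity into a wormhole with complete geodesics and bounded curvature, with no relation imposed among $M$, $a$, $\Sigma$ and $\ell$ other than $a<M$. The $f(\Rc)$ wormhole casts a shadow that provably approaches the Kerr one at small charge, and it keeps a dark central disc up to $|\Sigma|=\sqrt{M^2-a^2}$.

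These results concern the physical metric. The auxiliary metric $q_{\mu\nu}$, which governs the propagation of gravitational and scalar perturbations, is still singular. The curvature bounds also depend on the parameters, and \eqref{Rlim} shows that they grow as $\ell\Sigma\to0$. Equatorial rays reach the inner end in finite coordinate time, so a study of perturbations will have to address boundary conditions there, as in anti-de Sitter space. We have not examined stability, which deserves attention because the rotating solutions have an ergoregion and no horizon. Their formation, and the extension of the shadow bounds to $A\neq B$, are also left open.

\appendix

\section{Boundedness of the curvature}
\label{app:curv}

We prove Result~2 by constructing orthonormal frames whose structure functions are bounded together with all their frame derivatives. Put $y=\sinh u=\sqrt\Delta/k$. In $y\ge1/2$ the metric is stationary and smooth, and its components in asymptotically Cartesian coordinates are smooth in $1/r$ and the angles up to infinity. The same is true of $\phi$, so all invariants are bounded there.

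In $y\le1/2$, the functions $\rho^2$, $\Pi$ and $\omega$ are smooth in $(y,\sin^2\theta)$ up to $y=0$, and the first two are positive. We begin with the reference metric
\begin{equation}
\hat g=\frac{Z}{2s}\,q=-N^2\dd t^2+\Psi^2(\dd\varphi-\omega\,\dd t)^2+\frac{\dd u^2+\dd\theta^2}{y^2},
\end{equation}
where
\begin{equation}
N^2=\frac{k^2}{\Pi\zeta},\qquad\Psi^2=\frac{\Pi\sin^2\theta}{\rho^4\zeta\,y^2},\qquad Z=\frac{2s}{\rho^2\zeta\,y^2}.
\end{equation}
We cover $y\le1/2$ by two kinds of region. In each we find a $\hat g$-orthonormal frame $e_0,\dots,e_3$, with $e_1$ normal to the surfaces of constant $r$, and an algebra $\mathcal B$ of bounded functions such that:
\begin{itemize}
\item[(i)] each $e_i$ maps $\mathcal B$ into itself;
\item[(ii)] $\mathcal B$ contains $e_i\ln Z$ and the structure functions defined by $[e_i,e_j]=f_{ij}^le_l$.
\end{itemize}

\paragraph{Away from the axis.} For $\sin\theta\ge y$, let $v=y/\sin\theta$. Let $\mathcal B$ consist of the smooth functions of $(y,\theta,v)$ on the compact box $[0,\frac12]\times[0,\pi]\times[0,1]$. Take
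\begin{equation}
e_0=\frac{\del_t+\omega\del_\varphi}{N},\qquad e_1=y\,\del_u,\qquad e_2=y\,\del_\theta,\qquad e_3=\frac{\del_\varphi}{\Psi}.
\end{equation}
The nonzero derivatives of the three variables are
\begin{equation}
e_1\ln y=e_1\ln v=\sqrt{1+y^2},\qquad e_2\ln v=-v\cos\theta,\qquad e_2\theta=y,
\end{equation}
which proves (i). Since $\zeta=v^{2s}(1+v^2)^{-s}$, each of $N$, $\Psi$ and $Z$ is a product of powers of $y$ and $v$ with a smooth positive function on the box. Their logarithmic derivatives therefore lie in $\mathcal B$. For $i=1,2$, the nonzero commutators are
\begin{equation}
\begin{gathered}
{[e_1,e_2]}=(e_1\ln y)\,e_2,\qquad[e_i,e_3]=-(e_i\ln\Psi)\,e_3,\\
{[e_i,e_0]}=-(e_i\ln N)\,e_0+\frac{\Pi\sin\theta}{k\rho^2}\,\frac{e_i\omega}{y}\,e_3 .
\end{gathered}
\end{equation}
The frame-dragging term lies in $\mathcal B$ because $e_i\omega$ contains a factor $y$. This proves (ii).

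\paragraph{Near the axis.} In either polar cap $\sin\theta\le y$, use the coordinates $t$, $z=\ln y$ and $w=\varrho\,e^{i\varphi}$, where $\varrho=\sin\theta/y\le1$. Let $\mathcal B$ consist of the smooth functions of $(y,w)$ on the compact set $[0,\frac12]\times\{|w|\le1\}$. It is preserved by all coordinate derivatives, since $\del_z=y\,\del_y$. Now $\zeta=(1+\varrho^2)^{-s}$, and
\begin{equation}
\hat g=-N^2\dd t^2+\frac{\dd z^2}{1+y^2}+\mu_2\,\big|\dd w+w\,\dd z-i\omega w\,\dd t\big|^2+\frac{\mu_1-\mu_2}{\varrho^2}\,\big(\varrho\,\dd\varrho+\varrho^2\dd z\big)^2,
\end{equation}
with $\mu_1=(1-y^2\varrho^2)^{-1}$ and $\mu_2=\Pi/(\rho^4\zeta)$. Both are smooth in $(y,\varrho^2)$ and equal one at $\varrho=0$, so all components of $\hat g$ lie in $\mathcal B$. The determinant $-N^2\mu_1\mu_2/(1+y^2)$ does not vanish on the compact set.

Let $e_0$ and $e_1$ be the unit normals to the level sets of $t$ and $z$, which are mutually orthogonal. Obtain $e_2$ and $e_3$ by orthonormalizing the coordinate vectors of the $w$-plane. The frame matrix and its inverse have entries in $\mathcal B$. Together with $\ln Z=\ln 2s-2z-\ln(\rho^2\zeta)$, this gives (i) and (ii).

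\paragraph{The physical metric.} Let the indices $I,J,L$ run over $0,2,3$. A $g$-orthonormal frame is
\begin{equation}
E_1=\lambda_\parallel e_1,\qquad E_I=\lambda_\perp e_I,\qquad\lambda_\parallel^2=\frac{Z}{2sB},\qquad\lambda_\perp^2=\frac{Z}{2sA}.
\end{equation}
Enlarge $\mathcal B$ to an algebra $\mathcal B'$ by adjoining both functions $\lambda$ and all $(Z\,\dd/\dd Z)^j\ln\lambda$ with $j\ge1$. These are bounded by hypothesis, as $Z$ is bounded away from zero in $y\le1/2$. Because $e_i\ln Z\in\mathcal B$, the algebra $\mathcal B'$ is preserved by the $e_i$, and hence by the $E_i$. The $e_I$ are tangent to the surfaces of constant $r$, so $f_{IJ}^1=0$. Therefore
\begin{align}
[E_1,E_I]&=\lambda_\perp\big(f_{1I}^1-e_I\ln\lambda_\parallel\big)E_1+\lambda_\parallel\big(f_{1I}^JE_J+(e_1\ln\lambda_\perp)E_I\big),\\
[E_I,E_J]&=\lambda_\perp\big(f_{IJ}^LE_L+(e_I\ln\lambda_\perp)E_J-(e_J\ln\lambda_\perp)E_I\big),
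\end{align}
and all the coefficients lie in $\mathcal B'$. By the Koszul formula, so do the connection coefficients. The same then holds for the frame components of the Riemann tensor and of all its covariant derivatives. Finally, $E_1\phi=-\sqrt2\,\Sigma\lambda_\parallel/k$ and $E_I\phi=0$, so the components of all covariant derivatives of $\phi$ lie in $\mathcal B'$ too. Every polynomial invariant thus belongs to $\mathcal B'$ and is bounded.

\section{Loss of the dark centre above the critical charge}
\label{app:bright}

Let $s>1$ and $\theta_0=\pi/2$, and put $\vartheta=\theta-\pi/2$. The centre corresponds to $\xi=a$ and $\beta=0$. By \eqref{Ham}, the rays are those of a medium with refractive index $\nu=\sqrt{\zeta V}$ in the Euclidean $(u,\vartheta)$-plane. In this appendix a prime denotes the derivative with respect to Euclidean arclength, and we write $(u',\vartheta')=(-\cos\psi,\sin\psi)$. The ray equations are
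\begin{equation}
\label{ray}
(\nu\sin\psi)'=\del_\vartheta\nu,\qquad(-\nu\cos\psi)'=\del_u\nu,\qquad\psi'=\sin\psi\,\del_u\ln\nu+\cos\psi\,\del_\vartheta\ln\nu .
\end{equation}
With $e^{-u}$ as the independent variable, the equations for $\vartheta$ and $p_\theta=\nu\sin\psi$ are smooth up to $r=\infty$. Rays therefore depend continuously on $(\alpha,\beta)$, and escape to infinity is an open condition.

We first show that rays near the centre are pushed away from the equator. From \eqref{dzeta},
\begin{equation}
\del_\vartheta\nu^2=2\zeta\sin\vartheta\cos\vartheta\,\Big[\frac{\Sigma^2V}{\Delta+k^2\cos^2\vartheta}+a^2-\frac{\xi^2}{\cos^4\vartheta}\Big].
\end{equation}
As $(\xi,\vartheta)\to(a,0)$, the ratio $\Delta V/r^4$ tends to one uniformly in $r$. Also $r^4\ge x^2\Delta$. Hence there are $\vartheta_0>0$ and a closed interval of $\xi$ around $a$ such that $V>0$ and $\del_\vartheta\nu\ge0$ for $0\le\vartheta\le\vartheta_0$ and all $u>0$. All constants below are uniform on this interval. Since $V>0$, the rays with $\beta=0$ run along the equator to $u=0$, and these points are dark.

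Near $u=0$, the index $\nu$ is $u^{s-1}$ times a smooth positive function that is even in $\vartheta$. Because $s>1$, there is a box $0<u\le u_0$, $0\le\vartheta\le\vartheta_0$ in which
\begin{equation}
u\,\del_u\ln\nu\ge c,\qquad0\le\del_\vartheta\ln\nu\le C\vartheta,
\end{equation}
with $0<c\le1$ and $C\vartheta_0u_0\le c/2$. In the box, \eqref{ray} gives
\begin{equation}
(u\cos\psi)'=-\cos^2\psi-u\sin^2\psi\,\del_u\ln\nu-u\sin\psi\cos\psi\,\del_\vartheta\ln\nu\le-\frac c2 .
\end{equation}
For any $\delta\le u_0$, an arc in the box with $u\le\delta$ thus has length at most $4\delta/c$.

Fix a small $\delta$. If $\beta\neq0$ is small enough, the ray reaches $u=\delta$ with $|\vartheta|\le\delta$ along the way and $|\sin\psi|\le\delta$ on arrival. By reflection symmetry we may assume that $\nu\sin\psi$ starts at $+|\beta|$. While $\vartheta\le\vartheta_0$, both $\vartheta$ and $\nu\sin\psi$ are nondecreasing. In particular $\nu\ge|\beta|$, which keeps $u$ away from zero. By the length bound, the ray leaves $u\le\delta$ through $u=\delta$, with $\vartheta=O(\delta)$. On this arc $\del_\vartheta\nu=O(\delta)\,\nu(\delta,0)$, so $\nu\sin\psi$ grows by $O(\delta^2)\,\nu(\delta,0)$. Hence $\sin\psi=O(\delta)$ on exit.

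From then on, $u$ increases as long as the ray is in the box, by the second equation in \eqref{ray}. The index $\nu$ then increases along the ray, and the first equation gives $(\sin\psi)'\le C\vartheta$. We also have $\vartheta'=\sin\psi$, and the remaining length in the box is at most $4u_0/c$. Gronwall's inequality shows that the ray reaches $u=u_0$ with $\vartheta+\sin\psi=O(\delta)$, where the constant does not depend on $\delta$. For small $\delta$ it is therefore as close as we wish to the outgoing equatorial ray, which escapes to infinity. So it escapes too, and the point is bright. This completes the proof of Result~5.

\end{document}
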